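\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\OV}{\mathit{OV}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\extract}{\mathsf{extract}}

\title{Sorting Signed Permutations by Reversals:\\ A Short Proof of the Nearly-Linear Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classical problem of comparative genomics asks for a shortest sequence of reversals that sorts a signed permutation on $n$ elements. Dudek, Gawrychowski, and Starikovskaya [SOSA'24] solved it in $\Oh(n\log^2 n/\log\log n)$ time using dynamic graph connectivity, and Swenson [arXiv'24] gave an $\Oh(n\log n)$ time algorithm. Both rely on a delicate scheme for recovering from unsafe reversals. We give a deterministic $\Oh(n\log n)$ time algorithm with a short proof. It fixes the final arrangement in advance and then uses a symmetry between the current and the final arrangement, which turns the one difficult search into a query about a static set of intervals. Balanced search trees are the only data structures needed.
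\end{abstract}

\section{Introduction}

The order and the directions of the genes on a chromosome are described by a signed permutation. A common mutation, the reversal, turns a segment of the chromosome around, so that its genes appear in the opposite order and with opposite signs. A most parsimonious history of two genomes is then a shortest sequence of reversals leading from one to the other. As we may name the genes so that the target is the identity, the task is known as sorting by reversals.

Hannenhalli and Pevzner~\cite{HP} showed that it can be solved in polynomial time. Kaplan, Shamir, and Tarjan~\cite{KST} simplified their theory and reached quadratic time. These algorithms have two parts. The first removes certain obstacles, the all-white components, and can be done in linear time~\cite{BH,KST,BMY}. The second sorts what is left, using only reversals that bring two consecutive values together. The second part is the bottleneck, because such a reversal may be unsafe, that is, it may create new all-white components.

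Tannier, Bergeron, and Sagot~\cite{TBS} proposed to apply reversals greedily and, when stuck, to undo some of them and insert new ones in the middle of the sequence. With a data structure of Kaplan and Verbin~\cite{KV}, this takes $\Oh(n^{3/2}\sqrt{\log n})$ time. Swenson, Rajan, Lin, and Moret~\cite{SRLM} noticed that a greedy step needs only $\Oh(\log n)$ time, since it can be read off the extreme negative element. The search for the reversals to be inserted remained expensive.

Dudek, Gawrychowski, and Starikovskaya~\cite{DGS} reduced this search to fully dynamic connectivity and obtained the first nearly-linear bound, $\Oh(n\log^2 n/\log\log n)$. They also supplied a complete proof of the recovery scheme of~\cite{TBS}, which takes several pages. The fastest and, to our knowledge, simplest solution so far is due to Swenson~\cite{Swenson}, who adapted the search tree of~\cite{SRLM} to a recursive form of the same scheme and obtained $\Oh(n\log n)$ time. His analysis describes the components created by an unsafe reversal and treats inserted sequences of even and of odd length separately. A further argument then shows that the tree can detect the unsafe reversals.

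\paragraph{Our result.}
We give a short proof that a shortest sorting sequence can be found deterministically in $\Oh(n\log n)$ time (Theorem~\ref{thm:main}). This implies the theorem of~\cite{DGS} and matches the bound of~\cite{Swenson}. Like both papers, we take the classical first part as given (Theorem~\ref{thm:hurdles}). Apart from that and textbook search trees, everything is proved below. The algorithm never undoes a step. Its analysis needs neither the notion of a safe reversal, nor the structure of the components that arise on the way, nor a parity correction.

\paragraph{Our method.}
We treat the gaps between the elements as objects that move with the reversals. Making $i$ and $i+1$ adjacent is then a local operation, a \emph{switch}, and switches commute. We choose at the outset which switches to perform, so the final arrangement of elements and gaps is known. It remains to order the switches so that each acts as a reversal.

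We perform switches greedily until we are stuck, and then scan the resulting sequence from its end. While the scanned switch $v$ is crossed by an unused switch $a$, we take an unused switch $b$ crossing $a$ and insert $a,b$ just before $v$. The effect on the current arrangement is an exchange of two blocks. The only difficulty is to find $a$. Call a piece of the arrangement \emph{misplaced} if it lies on the wrong side of $v$ compared with the final arrangement. Along the final order, being misplaced changes exactly at the unused switches that cross $v$ now, so the first misplaced piece gives us $a$. By symmetry, along the current order it changes exactly at the unused switches that cross $v$ in the final arrangement. These can be listed by a static query, which lets us mark all the misplaced pieces cheaply.

Several ingredients are borrowed. Inserting reversals during a backward scan is the idea of~\cite{TBS}. Jansen, Scheepers, Simon, and Tatum~\cite{JSST} formulated it with two reversals at a time, and showed that a stuck permutation can be finished by block interchanges. Switches are changes of transitions in the 4-regular graph that Brijder~\cite{Brijder} associates with a permutation, following Kotzig~\cite{Kotzig}, and our pieces play the role of the simple permutations of~\cite{HP}. Extreme values were used to select reversals in~\cite{SRLM,Swenson} and block interchanges in~\cite{Christie,FZ}. The symmetry between the two ends of a sorting sequence is known in algebraic form, as matrix inversion (see, e.g.,~\cite{LM}). What we believe to be new is its use for the search, in Lemmas~\ref{le:find}(3) and~\ref{le:symmetry}, and the resulting algorithm.

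\section{Preliminaries}

This section recalls the standard notions and reduces sorting to ordering a fixed set of switches, provided by Theorem~\ref{thm:V}.

A signed permutation $\pi=(\pi_1,\ldots,\pi_n)$ lists $1,\ldots,n$ in some order, each with a sign. The reversal of $[p,q]$ replaces $\pi_p,\ldots,\pi_q$ by $-\pi_q,\ldots,-\pi_p$. We write $d(\pi)$ for the least number of reversals that turn $\pi$ into $\Id=(1,\ldots,n)$. As usual, we add $\pi_0=+0$ and $\pi_{n+1}=+(n+1)$, which never move.

Draw $\pi$ on a line. Element $i$ is a segment directed from its tail $i^-$ to its head $i^+$, pointing right if it is positive and left otherwise. Between every two neighbouring elements we put an undirected segment, a \emph{gap}. For $0\le i\le n$, the \emph{arc} $v_i$ has the \emph{ends} $i^+$ and $(i+1)^-$. Whatever lies between the ends of an arc is \emph{inside} it. Two distinct arcs \emph{cross} if exactly one end of one is inside the other. The arc $v_i$ is \emph{black} if the signs of $i$ and $i+1$ differ, and \emph{white} if they agree. The \emph{overlap graph} $\OV(\pi)$ has the arcs as nodes and the crossing pairs as edges. Every end belongs to one arc and one gap, so the arcs and gaps form disjoint \emph{cycles}. Let $c(\pi)$ be their number.

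\begin{fact}[\cite{BP}]\label{fact:lower}
$d(\pi)\ge n+1-c(\pi)$.
\end{fact}

Indeed, $c(\Id)=n+1$, and a reversal reconnects only two gaps, so it adds at most one cycle. The next theorem is the preprocessing shared with~\cite{TBS,DGS,Swenson}.

\begin{theorem}[\cite{HP,BH,KST,BMY}]\label{thm:hurdles}
From $\pi$ one can compute in $\Oh(n)$ time a sequence of $t$ reversals leading to a permutation $\pi'$ such that $d(\pi')=d(\pi)-t$ and every connected component of $\OV(\pi')$ with more than one node contains a black node.
\end{theorem}

We use two standard data structures. The first is the tree of~\cite{KV,SRLM}, with the change of signs separated from the reversal.

\begin{fact}\label{fact:tree}
A sequence of $\Oh(n)$ items, each possibly carrying a key, a weight and a mark, can be maintained in $\Oh(\log n)$ time per operation under reversing a range, complementing the marks in a range, and exchanging two disjoint ranges. In the same time we can find the smallest key in a range, the smallest marked key, and the position of a given item or the total weight preceding it.
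\end{fact}
\begin{proof}
Use a balanced tree with splits, joins and parent pointers. A node stores the size, the weight, and the smallest marked and smallest unmarked keys of its subtree. It also has two lazily propagated flags. One swaps its children, and the other swaps the two minima.
\end{proof}

\begin{fact}\label{fact:extract}
Consider $\Oh(n)$ arcs with distinct, fixed ends on a line, some of which are stored in a set. Let $\extract(v)$ report and delete all stored arcs that cross $v$. Any $\Oh(n)$ such calls can be served in $\Oh(n\log n)$ total time.
\end{fact}
\begin{proof}
At each end of a stored arc write the position of its other end, and keep these numbers in a tree for range minima and maxima. While the smallest or the largest number written inside $v$ is a position outside $v$, report and delete the corresponding arc.
\end{proof}

At each end of $v_i$ an element meets a gap. To \emph{switch} $v_i$, cut the line at these two points and glue element to element and gap to gap. The two new joints become the ends of $v_i$, and switching $v_i$ again restores the old ones. Different arcs use different joints, so the result of switching a set $X$ of arcs does not depend on the order. We denote it by $D_X$. It consists of a path from element $0$ to element $n+1$ and possibly some closed loops. If there are no loops, $X$ is \emph{feasible}. We then draw $D_X$ from left to right. Its elements spell a signed permutation, and the words ``inside'' and ``cross'' make sense for all arcs, switched or not.

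Let $X$ be feasible and let $v$ be any arc. Write $D_X=P\,v\,Q\,v\,R$, showing the two ends of $v$. Switching $v$ glues each side of the first end to a side of the second, so there are two cases.
\begin{itemize}
\item Left is glued to left and right to right. The result is $P\,v\,\overline{Q}\,v\,R$, where $\overline Q$ is $Q$ turned around. We call $v$ \emph{black in $D_X$}.
\item Left is glued to right. Then $P$ is joined to $R$ and $Q$ closes into a loop. We call $v$ \emph{white in $D_X$}.
\end{itemize}
In $D_\emptyset$ these are the colours defined earlier, because element $i$ lies to the left of its head when it is positive, and element $i+1$ lies to the left of its tail when it is negative. If $a$ and $b$ are white and cross, then following the new joints shows that switching both exchanges two blocks:
\begin{equation}\label{eq:exchange}
P\;a\;Q_1\;b\;Q_2\;a\;Q_3\;b\;R\quad\longrightarrow\quad P\;a\;Q_3\;b\;Q_2\;a\;Q_1\;b\;R.
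\end{equation}
No loop appears and nothing is turned around. For a black arc we have the familiar rule of local complementation~\cite{HP,KST}.

\begin{lemma}\label{le:rule}
Switching a black arc $v$ changes the colour of an arc $u$ if and only if $u$ crosses $v$. It changes whether two distinct arcs $u,w$ cross if and only if both cross $v$.
\end{lemma}
\begin{proof}
The arc $v$ stays black and crosses the same arcs as before. For $u\ne v$, let $k_u$ be the number of ends of $u$ inside $v$, which is odd exactly when $u$ crosses $v$. Left and right are swapped at $k_u$ ends of $u$, which gives the first claim. The arcs $u,w$ cross exactly when, among the four pairs made of an end of $u$ and an end of $w$, an odd number have the end of $u$ first. The switch changes the order of $k_uk_w$ of these pairs.
\end{proof}

A sequence of distinct arcs is \emph{valid} if each of its prefixes is feasible, or equivalently, if each arc is black when its turn comes. A valid sequence thus describes a sequence of reversals of $\pi$. We write $S,T$ for concatenation and $()$ for the empty sequence, and in subscripts we identify a sequence with its set of arcs.

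\begin{corollary}\label{cor:undo}
Let $S,T$ be valid, and let $a$ cross no arc of $T$ in $D_{S,T}$. Then for every prefix $T'$ of $T$, the arc $a$ has the same colour and crosses the same arcs in $D_{S,T'}$ as in $D_{S,T}$.
\end{corollary}
\begin{proof}
Switch the arcs of $T$ back, from last to first. Each is black at that moment, since the resulting set is feasible. By induction it does not cross $a$, so by Lemma~\ref{le:rule} nothing changes for $a$.
\end{proof}

We can now choose the arcs to be switched.

\begin{theorem}\label{thm:V}
Suppose that every component of $\OV(\pi)$ with more than one node contains a black node. In $\Oh(n\log n)$ time we can find a feasible set $V$ of $n+1-c(\pi)$ arcs such that $D_V$ spells $\Id$ and every component of the subgraph of $\OV(\pi)$ induced by $V$ contains a black node.
\end{theorem}
\begin{proof}
List the black arcs first. Continue with the white arcs in the order in which a breadth-first search from the black arcs discovers them, using Fact~\ref{fact:extract}. Only isolated white arcs remain, and they go last. Let $V$ consist of all arcs except the last listed arc of each cycle.

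Switching all $n+1$ arcs gives the path $0,1,\ldots,n+1$ and, for each cycle, a loop made of its gaps. Every arc has one end on the path and one on the loop of its cycle. Switching back one arc per cycle splices each loop into the path between two elements. Hence $V$ is feasible and $D_V$ spells $\Id$.

For the last claim it suffices to show that in $D_\emptyset$ every white arc $a\in V$ crosses an earlier arc of $V$. The arc $a$ is not isolated, as otherwise switching it would cut off a loop that no other switch could reattach, and $V$ would not be feasible. So $a$ crosses an earlier arc $u$. If $u\notin V$, then $u$ is the last arc of its cycle $C$, and so $a$ is not on $C$. Each gap of $C$ then has both or neither of its endpoints inside $a$, so an even number of arcs of $C$ cross $a$. One of them differs from $u$. It is earlier than $u$ and belongs to $V$.
\end{proof}

By Fact~\ref{fact:lower}, any valid ordering of $V$ describes a shortest sequence of reversals sorting $\pi$.

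\section{Simplified algorithm for sorting signed permutations}

In this section we compute a valid ordering of $V$. The arcs outside $V$ play no further role. The ends of the arcs of $V$ cut $D_V$ into \emph{pieces}, which we number $0,1,\ldots,2|V|$ and direct from left to right. For $s\ge1$, let $e(s)$ be the arc whose end separates pieces $s-1$ and $s$ in $D_V$.

Let $X\subseteq V$ be feasible, and call the arcs of $V\setminus X$ \emph{free}. The path $D_X$ consists of the same pieces and starts with piece $0$. A piece is \emph{backward} if it points left in $D_X$. For $v\in X$, a piece is \emph{misplaced for $v$} if it is inside $v$ in exactly one of $D_X$ and $D_V$. Unless stated otherwise, colours, crossings and ``inside'' refer to $D_X$.

\begin{lemma}\label{le:find}
Let $a$ be a free white arc in (2), and let $v\in X$ in (3). Exactly one of the pieces $s-1$ and $s$ is
\begin{enumerate}
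\item[(1)] backward if and only if $e(s)$ is free and black;
\item[(2)] inside $a$ if and only if $e(s)$ is free and crosses $a$;
\item[(3)] misplaced for $v$ if and only if $e(s)$ is free and crosses $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The paths $D_X$ and $D_V$ differ by switching the free arcs. So in $D_X$ the head of $s-1$ and the tail of $s$ meet at one end of $e(s)$ if $e(s)\in X$, and lie at different ends of $e(s)$ if $e(s)$ is free. Say that an arc \emph{separates} the two pieces if exactly one of them is inside it.

(1) If $e(s)\in X$, the pieces have the same direction. If $e(s)$ is free, switching it glues the head of $s-1$ to the tail of $s$. This joins left to left or right to right exactly when their directions differ.

(2) If $e(s)\in X$, the pieces meet at an end of an arc other than $a$, so $a$ does not separate them. Nor does it if $e(s)=a$, because switching a white arc glues inside to inside and outside to outside. For any other free $e(s)$, the arc $a$ separates them exactly when $e(s)$ crosses $a$.

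(3) Exactly one of the pieces is misplaced if and only if $v$ separates them in exactly one of the two paths. If $e(s)\in X$, then $v$ separates them in both paths (if $e(s)=v$) or in neither. If $e(s)$ is free, then $v$ does not separate them in $D_V$, and separates them in $D_X$ exactly when $e(s)$ crosses $v$.
\end{proof}

Piece $0$ has none of the three properties. Hence, in each case, an arc of the stated kind exists if and only if a piece of the stated kind exists, and \emph{if $s$ is the smallest such piece, then $e(s)$ is such an arc}. To identify the misplaced pieces, we read (3) in the other direction.

\begin{lemma}\label{le:symmetry}
Let $v\in X$, and let $Y$ be the set of free arcs that cross $v$ in $D_V$. A piece is misplaced for $v$ if and only if in $D_X$ it is inside an odd number of arcs of $Y$. Moreover, the following are equivalent: $Y$ is empty; no piece is misplaced for $v$; no free arc crosses $v$ in $D_X$.
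\end{lemma}
\begin{proof}
The definition of a misplaced piece is symmetric in $D_X$ and $D_V$. The proof of Lemma~\ref{le:find}(3) uses only that these paths differ by switching the free arcs and that $v$ is not free. We may therefore exchange their roles: of two pieces consecutive in $D_X$, exactly one is misplaced if and only if the end between them belongs to an arc of $Y$. As piece $0$ is not misplaced, a piece is misplaced exactly when an odd number of ends of arcs of $Y$ precede it in $D_X$. This gives the first claim and the first equivalence. The second equivalence follows from Lemma~\ref{le:find}(3).
\end{proof}

The next lemma is all that we need of the recovery scheme of~\cite{TBS}.

\begin{lemma}\label{le:insert}
Let $S,v,T$ be a valid ordering of $X$. Let $a,b$ be free white arcs that cross no arc of $T$, and let $a$ cross both $v$ and $b$. Then $S,a,b,v,T$ is valid.
\end{lemma}
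\begin{proof}
For every prefix $T'$ of $T$, Corollary~\ref{cor:undo} shows that in $D_{S,v,T'}$ the arcs $a,b$ are white and $a$ crosses $v$ and $b$. By~\eqref{eq:exchange}, the prefix $S,a,b,v,T'$ is feasible. It remains to check $S,a$ and $S,a,b$. Pass from $D_{S,v}$ to $D_S$ by switching the black arc $v$, and apply Lemma~\ref{le:rule}. The arc $a$ turns black, so $S,a$ is feasible. If $b$ crosses $v$, it turns black and stops crossing $a$. Otherwise it stays white and still crosses $a$. In both cases $b$ is black once $a$ is switched, so $S,a,b$ is feasible.
\end{proof}

Algorithm~\ref{alg} puts the three lemmas together. It maintains $D_X$, where $X$ is the set of arcs switched so far, with some of the pieces marked. The operation $\flip(u)$ complements the marks of the pieces that are currently inside $u$. A switch moves the pieces together with their marks.

\begin{algorithm}[ht]
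\caption{Computing a valid ordering of $V$}\label{alg}
\begin{algorithmic}[1]
\State $S:=()$; $T:=()$; start from $D_\emptyset$ with the backward pieces marked
\While{some piece is marked}\label{li:greedy}
  \State $v:=e(\text{smallest marked piece})$
  \State $\flip(v)$; switch $v$; $S:=S,v$
\EndWhile
\While{$S\ne()$}
  \State remove the last arc $v$ from $S$
  \State $\flip(y)$ for every free arc $y$ that crosses $v$ in $D_V$\label{li:load}
  \While{some piece is marked}\label{li:inner}
    \State $a:=e(\text{smallest marked piece})$; $b:=e(\text{smallest piece inside } a)$\label{li:choose}
    \State $\flip(v)$; switch $a$ and $b$; $\flip(v)$; $S:=S,a,b$\label{li:exchange}
  \EndWhile
  \State $T:=v,T$\label{li:finish}
\EndWhile
\State \Return $T$
\end{algorithmic}
\end{algorithm}

For example, $\pi=(0,-3,-1,2,4)$ has one cycle, and we may take $V=\{v_0,v_1,v_2\}$. With the pieces denoted by their numbers,
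\begin{align*}
D_\emptyset&=0\;v_0\;\overline{3}\;v_2\;\overline{5}\;v_1\;\overline{1}\;v_0\;4\;v_1\;2\;v_2\;6,\\
D_{\{v_0\}}&=0\;v_0\;1\;v_1\;5\;v_2\;3\;v_0\;4\;v_1\;2\;v_2\;6,\\
D_V&=0\;v_0\;1\;v_1\;2\;v_2\;3\;v_0\;4\;v_1\;5\;v_2\;6.
\end{align*}
The first loop switches $e(1)=v_0$ and is stuck. Both $v_1$ and $v_2$ cross $v_0$ in $D_V$, and flipping them marks pieces $2$ and $5$. Thus $a=e(2)=v_1$ and $b=e(3)=v_2$. The output $v_1,v_2,v_0$ describes the reversals $[2,2]$, $[2,3]$, $[1,3]$.

\begin{theorem}\label{thm:correct}
Algorithm~\ref{alg} returns a valid ordering of $V$.
\end{theorem}
\begin{proof}
In the loop of line~\ref{li:greedy} the marked pieces are the backward ones. Indeed, $v$ is then free and black by Lemma~\ref{le:find}(1), and switching it turns around exactly the pieces inside it. So this loop ends with $S$ valid and no piece backward or marked. We claim that the following hold whenever the condition in line~\ref{li:inner} is tested.
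\begin{enumerate}
\item[(i)] $S,v,T$ is a valid ordering of $X$.
\item[(ii)] No piece is backward. By Lemma~\ref{le:find}(1), all free arcs are therefore white.
\item[(iii)] The marked pieces are those misplaced for $v$.
\item[(iv)] No free arc crosses an arc of $T$ in $D_V$. By Lemma~\ref{le:symmetry}, the same then holds in $D_X$.
\end{enumerate}
Line~\ref{li:load} always starts with no marks, so it establishes (iii) by Lemma~\ref{le:symmetry}. In line~\ref{li:choose}, the arc $a$ is free and crosses $v$ by Lemma~\ref{le:find}(3). It is white by (ii), so $b$ is free and crosses $a$ by Lemma~\ref{le:find}(2), and $b$ is white too. Hence line~\ref{li:exchange} preserves (i) by (iv) and Lemma~\ref{le:insert}, and (ii) by~\eqref{eq:exchange}. After its first flip, the marked pieces are those inside $v$ in $D_V$, so its second flip restores (iii). Switches preserve (iv), since they only shrink the set of free arcs. Finally, when $v$ joins $T$ in line~\ref{li:finish}, no piece is misplaced for $v$, so (iv) persists by Lemma~\ref{le:symmetry}.

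An arc enters $S$ only when it ceases to be free, so the algorithm terminates. At that point $T$ is a valid ordering of $X$, and the free arcs are white and cross no arc of $X$. By Corollary~\ref{cor:undo}, the same is true in $D_\emptyset$. The free arcs thus form a union of all-white components of the subgraph of $\OV(\pi)$ induced by $V$. By Theorem~\ref{thm:V} there are none, so $X=V$.
\end{proof}

It remains to add up the running time.

\begin{theorem}\label{thm:main}
A shortest sequence of reversals sorting a given signed permutation on $n$ elements can be computed deterministically in $\Oh(n\log n)$ time.
\end{theorem}
\begin{proof}
Output the $\Oh(n)$ reversals of Theorem~\ref{thm:hurdles} and apply them using Fact~\ref{fact:tree}, with marks as signs. For the resulting permutation, compute $V$ by Theorem~\ref{thm:V}. Trace $D_V$ in linear time to find the numbers and directions of the pieces and the arcs $e(s)$.

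Run Algorithm~\ref{alg}, keeping the pieces and the ends of $D_X$ in the structure of Fact~\ref{fact:tree}, with the piece numbers as keys. A flip complements a range, switching a black arc reverses a range, and switching $a$ and $b$ exchanges two ranges by~\eqref{eq:exchange}. For line~\ref{li:load}, store the arcs of $V$, positioned as in $D_V$, in the structure of Fact~\ref{fact:extract}. Call $\extract(v)$ and flip the reported arcs that are free. No free arc is missed, because the earlier calls were made for arcs of $T$, and by (iv) they deleted no arc that is still free. Each arc is switched once, removed from $S$ once and reported at most once. The algorithm therefore takes $\Oh(n\log n)$ time.

Finally, start again from $D_\emptyset$, weight each piece by the number of elements it contains, and switch the arcs of $T$ in order. If the two ends of the next arc are preceded by $p$ and $q$ elements, counting element $0$, output the reversal $[p,q-1]$. By Theorems~\ref{thm:V} and~\ref{thm:correct}, these reversals sort the permutation, and their number meets the bound of Fact~\ref{fact:lower}. By Theorem~\ref{thm:hurdles}, the whole output is a shortest sorting sequence.
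\end{proof}

\end{document}
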